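\documentclass{amsproc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\pt}{\widehat{\otimes}_\pi}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Le}{\mathcal{L}}
\newcommand{\fC}{\mathfrak{C}}
\numberwithin{equation}{section}

\begin{document}

\title[$3$-fold tensor products and $C(K)\pt C(L)$]{No $3$-fold projective tensor product embeds in $C(K)\pt C(L)$ for scattered $K$ and $L$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that $c_0\pt c_0\pt c_0$ is isomorphic to a subspace of $C(K)\pt C(L)$ if and only if one of the compact spaces $K$, $L$ is not scattered. The same holds for the projective tensor product of any three separable infinite dimensional Banach spaces. When $K$ and $L$ are convergent sequences, this is the solution of Diestel's problem by Causey, Galego and Samuel.
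\end{abstract}

\maketitle

\section{Introduction}

Diestel asked whether $c_0\pt c_0$ and $c_0\pt c_0\pt c_0$ are isomorphic. Causey, Galego and Samuel \cite{CGS} answered this by showing that the second space does not even embed in the first.

Their theorem has since been extended in two ways. Causey and Dilworth \cite{CD} proved that, for $m<n$, no projective tensor product of $n$ infinite dimensional spaces embeds in a quotient of $\pt^m c_0$. In their result each factor $c_0$ may be replaced by a space $C(K)$ with $K$ of finite Cantor--Bendixson index. In \cite{CGS2} it was shown that $\widehat\otimes_\varepsilon^3\ell_1$ does not embed in $\widehat\otimes_\varepsilon^2\ell_1$. Hence $\pt^3c_0$ is not a quotient of $C(K)\pt C(L)$ for countable compact $K$ and $L$.

Neither method applies to subspaces of $C(K)\pt C(L)$ when $K$ and $L$ are large. An embedding only dualizes to a quotient map, and every separable space is a quotient of $\ell_1$. Asymptotic smoothness gives no obstruction either, because the Szlenk index of $C(K)\pt C(L)$, computed in \cite{CGS3}, can be arbitrarily large. This leaves the following question.

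\begin{problem}\label{p1}
For which compact spaces $K$ and $L$ is $c_0\pt c_0\pt c_0$ isomorphic to a subspace of $C(K)\pt C(L)$?
\end{problem}

We show that this happens only when one of the two factors already contains every separable Banach space.

\begin{theorem}\label{main}
Let $K,L$ be nonempty compact Hausdorff spaces and let $X_1,X_2,X_3$ be separable infinite dimensional Banach spaces. Then $X_1\pt X_2\pt X_3$ is isomorphic to a subspace of $C(K)\pt C(L)$ if and only if $K$ or $L$ is not scattered.
\end{theorem}

The obstruction lies in a complemented subspace of $\pt^3c_0$ which is a tensor product of only two subspaces of $c_0$.

\begin{theorem}\label{mainW}
If $K$ and $L$ are scattered, then $c_0\pt\bigl(\sum_n\ell_1^{2^n}\bigr)_{c_0}$ is not isomorphic to a subspace of $C(K)\pt C(L)$.
\end{theorem}

The spaces $C(K)$ cannot be replaced here by arbitrary isomorphic preduals of $\ell_1$. Indeed, $\pt^3c_0$ has separable dual, so it embeds in such a predual \cite[Theorem A]{FOS}.

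Theorem \ref{main} is the case $n=2$ of the next problem. We have not been able to decide it for $n\ge3$.

\begin{problem}
Let $K_1,\dots,K_n$ be scattered. Is it true that $\pt^{n+1}c_0$ does not embed in $C(K_1)\pt\cdots\pt C(K_n)$?
\end{problem}

\section{Preliminaries}

Scalars are real, and we refer to \cite{Ry} for tensor products. For $n\ge0$ let $G_n=\{-1,1\}^n$, so that $G_{m+n}=G_m\times G_n$. Inner products of functions on $G_n$ are taken with respect to the uniform probability. Put
\[
\mathcal X=\Bigl(\sum_{n\ge0}\ell_\infty(G_n)\Bigr)_{c_0}=c_0,\qquad
\mathcal Y=\Bigl(\sum_{n\ge0}\ell_1(G_n)\Bigr)_{c_0},\qquad W=\mathcal X\pt\mathcal Y .
\]
The unit vectors of $\ell_1(G_n)$ are denoted by $\delta_a$. We view elements of $W$ as matrices whose $(i,b)$ entry lies in $\ell_\infty(G_i)\otimes\ell_1(G_b)$.

The first lemma is a form of Varopoulos' embedding \cite{V}.

\begin{lemma}\label{inV}
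$W$ is isometric to a complemented subspace of $\pt^3c_0$.
\end{lemma}

\begin{proof}
Let $(\chi_a)_{a\in G_n}$ be the Walsh functions on $G_n$. Averaging over signs indexed by $n$ shows that $\delta_a\mapsto\chi_a\otimes\chi_a$ defines a contraction $\mathcal Y\to\mathcal X\pt\mathcal X$. By Parseval's identity,
\[
x\otimes x'\mapsto\sum_n\sum_{a\in G_n}\langle x_n,\chi_a\rangle\langle x_n',\chi_a\rangle\delta_a
\]
is a contractive left inverse. Now tensor with $\mathcal X$.
\end{proof}

The second is the triangular truncation estimate of Kwapie\'n and Pe\l czy\'nski \cite{KP}. Write $\ell(R)=1+2\lceil\log_2R\rceil$.

\begin{lemma}\label{shell}
Let $(z_{pq})_{0\le p,q<R}$ be vectors in a normed space such that $\|\sum\alpha_p\beta_qz_{pq}\|\le1$ whenever $|\alpha_p|,|\beta_q|\le1$. Then $\|\sum(-1)^{\min(p,q)}z_{pq}\|\le\ell(R)$.
\end{lemma}

\begin{proof}
By averaging over signs, the hypothesis persists if we sum only over the pairs $p,q$ lying in a common class of a given partition. So the diagonal contributes at most $1$. Fix a binary digit. The pairs for which this digit is $0$ in $p$ and $1$ in $q$, and all higher digits agree, also contribute at most $1$. The same is true with $p$ and $q$ exchanged.
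\end{proof}

Here is the plan of the proof. We define a set $\D\subset W$, bounded away from zero, and show that every operator $T:W\to C(K)\pt C(L)$ satisfies $\inf_{w\in\D}\|Tw\|=0$. As in \cite{C}, we use induction on the Cantor--Bendixson indices. In Section 3 we place copies $w_\sigma$ of arbitrary members of $\D$ at the nodes of a tree. Their sum has norm at most $1$. However, if the sign alternates over $R$ blocks of levels, the sum is about $\sqrt R$ times a new member of $\D$. In Section 4 we use the inductive hypothesis to choose the $w_\sigma$ so that $T$ maps this alternating sum to a vector of norm $O(\log R)$.

A \emph{system} on a finite set $I$ of nonnegative integers, called \emph{sites}, is a family of random variables $x_i\in\{-1,1\}^{G_i}$ and $a_i\in G_i$ $(i\in I)$ on a finite probability space, with $\E x_i=0$. Its \emph{tensor} is
\[
w=\E\Bigl[\sum_{i\in I}x_i\otimes\sum_{b\in I}\delta_{a_b}\Bigr]\in B_W .
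\]

A family $e(i,b)$, indexed by $i<b$ in $I$, of vectors in the unit ball of a Hilbert space (which may depend on $i$) is \emph{admissible} if
\begin{equation}\label{adm}
i'<i<\min(b,b')\ \text{ and }\ e(i',b)\ne e(i',b')\quad\Longrightarrow\quad e(i,b)\perp e(i,b').
\end{equation}
A \emph{kernel} $\phi$ on $I$ consists of a strictly positive probability $(\mu_i)_{i\in I}$ and functions $\phi(i,b,a)\in L_2(G_i)$, for $i<b$ in $I$ and $a\in G_b$. We let $\|\phi\|$ be the least $C$ such that
\begin{equation}\label{norm}
\sum_i\mu_i\Bigl\|\sum_{b>i}\mu_bs_b\,\phi(i,b,\alpha(b))\otimes e(i,b)\Bigr\|^2\le C^2\sum_b\mu_bs_b^2
\end{equation}
for all choices $\alpha(b)\in G_b$, all scalars $s_b$ and all admissible $e$. The tensor products in \eqref{norm} are Hilbertian.

By taking coordinates, \eqref{norm} extends to vectors $s_b$ in a Hilbert space. Moreover, it suffices to check \eqref{norm} for families of unit vectors. To see this, replace $e(i,b)$ by $e(i,b)\oplus(1-\|e(i,b)\|^2)^{1/2}u$, where $u$ is the member of an orthonormal family indexed by the sequence $(e(i',b))_{i'\le i}$. This preserves \eqref{adm} and does not decrease the left side of \eqref{norm}.

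Taking $e\equiv1$ shows that
\[
\phi(x\otimes y)=\sum_{i<b}\mu_i\mu_b\sum_{a\in G_b}y_b(a)\langle\phi(i,b,a),x_i\rangle
\]
defines a functional on $W$ of norm at most $\|\phi\|$. The \emph{value} of $\phi$ on a system is the random variable
\[
v=\sum_{i<b}\mu_i\mu_b\langle\phi(i,b,a_b),x_i\rangle .
\]
Thus $|v|\le\|\phi\|$ and $\E v=\phi(w)$.

Set $\Lambda=1360$ and $\Gamma=8\Lambda$. Let $\D$ be the set of tensors $w$ of those systems which have a kernel with $\phi(w)=1$ and $\|\phi\|\le\Lambda$. Then
\begin{equation}\label{below}
\|w\|\ge1/\Lambda\qquad(w\in\D).
\end{equation}

\begin{lemma}\label{weak}
$\D$ contains a weakly null sequence.
\end{lemma}

\begin{proof}
Let $\eta,\eta'$ be independent uniform signs. On $\{n,n+1\}$ take $x_n=\eta\one$, $x_{n+1}=\eta'\one$, $a_n$ constant and $a_{n+1}=(\eta,\dots,\eta)$. Let $\mu$ be uniform and $\phi(n,n+1,a)=4a(1)\one$, where $a(1)$ is the first coordinate of $a$. Then $v=1$ and $\|\phi\|=2$. For even $n$ these tensors lie in disjoint diagonal blocks, so all their finite signed sums have norm at most $1$.
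\end{proof}

\begin{lemma}\label{flat}
Let $w\in\D$ and $\varepsilon>0$. Then $w$ is the tensor of a system having a kernel with $\phi(w)=1$, $\|\phi\|\le\Gamma$ and $|v-1|\le\varepsilon$ everywhere.
\end{lemma}

\begin{proof}
Start with a system on $I$ and a kernel witnessing $w\in\D$. Then $h=(1-v)/(2\Lambda)$ has mean zero and $|h|\le1$. Take $n>\max I$. Choose a random $y\in\{-1,1\}^{G_n}$ whose conditional expectation given the old variables is $h\one$, and such that $|\langle y,\one\rangle-h|\le2^{1-n}$. To do so, round the required number of plus signs at random and place them uniformly.

Add the sites $n,n+1$ as in Lemma \ref{weak}, with new independent signs, but with $x_n=\eta y$. Since $\E y=0$ and $\E x_i=0$, the tensor does not change. Use the probability equal to $\mu/2$ on $I$ and to $1/4$ at each new site. Use the kernel equal to $4\phi$ on $I$, to $32\Lambda a(1)\one$ at $(n,n+1,a)$, and to zero elsewhere. Its two blocks have norms at most $2\Lambda$ and $8\Lambda$. Its value $v+2\Lambda\langle y,\one\rangle$ has mean $1$ and is within $2^{2-n}\Lambda$ of $1$. Take $n$ large.
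\end{proof}

\section{Trees of systems and their alternating sums}

The construction below borrows the idea of consistency tests through Hadamard codes from the theory of two-prover games. No result of that theory is used.

Let $S_\nu=(x_i^\nu,a_i^\nu)_{i\in I_\nu}$, $\nu\ge0$, be systems on probability spaces $\Omega_\nu$. We call $S_{2k}$ the $k$-th \emph{sender} and $S_{2k+1}$ the $k$-th \emph{receiver}. Put
\[
\mathcal R_k=\prod_{0\le h<k}\bigl(\{-1,1\}\times\Omega_{2h}\bigr).
\]
For $\rho\in\mathcal R_l$ and $k\le l$, let $\rho|k\in\mathcal R_k$ be its initial part. The sets of \emph{labels} are
\[
\mathcal C_{2k}=\{-1,1\}^{G_k}\times\{-1,1\}\times\mathcal R_k,\qquad
\mathcal C_{2k+1}=G_k\times\{-1,1\}\times\mathcal R_k .
\]
For any finite set $F$, let $(\chi_u)_{u\in F}$ be distinct Walsh functions on some cube. A function on a cube is also regarded as a function on any larger cube. We write $f\oplus g$ for the function equal to $f$ on one half of a cube and to $g$ on the other. To each label $c$ we attach the $\pm1$-valued function
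\[
\gamma_c=(y\oplus\eta\chi_y)\otimes\chi_\rho\ \text{ if }c=(y,\eta,\rho)\in\mathcal C_{2k},\qquad
\gamma_c=\chi_c\ \text{ if }c\in\mathcal C_{2k+1}.
\]
Then
\begin{equation}\label{gap}
|\langle\gamma_c,\gamma_{c'}\rangle|\le1/2\qquad\text{for distinct }c,c'\in\mathcal C_\nu .
\end{equation}
Choose $m_\nu$ so large that these functions are defined on $G_{m_\nu}$, that $\mathcal C_\nu$ can be identified with a subset of $G_{m_\nu}$, and that $m_\nu>m_{\nu-1}+\max I_{\nu-1}$ if $\nu>0$. For $c\in\mathcal C_\nu$ define a contraction $U_c$ on $W$, which shifts the sites by $m_\nu$, by
\[
U_c(x\otimes\delta_a)=(\gamma_c\otimes x)\otimes\delta_{(c,a)} .
\]
All the choices for the index $\nu$ are made in terms of $S_0,\dots,S_{\nu-1}$ alone.

Let $S=(x_k,a_k)_{k\in I}$ be a further system, the \emph{core}. Take independently a sample of $S$, samples $t_\nu\in\Omega_\nu$ for $\nu\le2\max I+1$, and uniform signs $\zeta$ and $\zeta_k,\eta_k$ for $k\le\max I$. For $k\in I$ put
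\[
\rho_k=(\zeta_h,t_{2h})_{h<k},\qquad c_{2k}=(\zeta\zeta_kx_k,\eta_k,\rho_k),\qquad c_{2k+1}=(a_k,\zeta,\rho_k).
\]
The indices $\nu=2k,2k+1$ with $k\in I$ are said to be \emph{used}. The \emph{graft} of $(S_\nu)$ along $S$ is the system which, for used $\nu$ and $i\in I_\nu$, has at the site $m_\nu+i$ the variables
\[
\gamma_{c_\nu}\otimes x_i^\nu(t_\nu)\qquad\text{and}\qquad(c_\nu,a_i^\nu(t_\nu)).
\]
The first of these has mean zero, since $c_\nu$ is independent of $t_\nu$.

\begin{lemma}\label{graft}
There is a contraction $\Theta$ on $W$, depending on $(S_\nu)$ but not on $S$, with the following property. If $w_\nu$ and $w_S$ are the tensors of $S_\nu$ and $S$, then the tensor of the graft has the diagonal blocks $\E U_{c_\nu}w_\nu$ ($\nu$ used), and its remaining part is $\Theta w_S$.
\end{lemma}

\begin{proof}
The diagonal blocks are as stated because $c_\nu$ and $t_\nu$ are independent. Consider the block with rows from $S_\nu$ and columns from $S_{\nu'}$, where $\nu\ne\nu'$. If $\nu$ is odd, it vanishes on averaging over $t_\nu$. Let $\nu=2k$. The half of $\gamma_{c_\nu}$ containing $\eta_k$ vanishes on averaging over $\eta_k$. If $\nu'=2l$, the other half vanishes as well. Indeed, for $l<k$ change the sign of $\zeta_k$, and for $l>k$ change the signs of both $\zeta$ and $\zeta_l$. This negates that half and fixes $c_{2l}$.

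What remains is $\Theta w_S$, where $\Theta(x\otimes y)=\E[Ax\otimes By]$ for finitely supported $x,y$, and
\begin{align*}
Ax&=\sum_k\sum_{i\in I_{2k}}(\zeta\zeta_kx_k\oplus0)\otimes\chi_{\rho_k}\otimes x_i^{2k}(t_{2k}),\\
By&=\sum_l\sum_{b\in I_{2l+1}}\sum_{a\in G_l}y_l(a)\,\delta_{((a,\zeta,\rho_l),\,a_b^{2l+1}(t_{2l+1}))}.
\end{align*}
The random maps $A$ and $B$ are contractive for the norms of $\mathcal X$ and $\mathcal Y$.
\end{proof}

Fix an odd integer $R\ge3$, and put
\[
N=\Gamma^2R,\qquad J=NR,\qquad\lambda_j=(-1)^{\lfloor j/N\rfloor},\qquad\kappa_R=2^{1-R}\binom{R-1}{(R-1)/2}.
\]
Then $\Gamma\sqrt J=N$ and $(2R)^{-1/2}\le\kappa_R\le R^{-1/2}$.

Consider the tree of sequences $\sigma$ of nonnegative integers of length $|\sigma|\le J$, with siblings ordered from left to right. Let $\sigma|h$ be the ancestor of $\sigma$ of length $h$. Let $\Le(\sigma)$ be the finite set consisting of the left siblings of $\sigma$ and of its ancestors.

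A \emph{tree of systems} is obtained as follows. Each node of length $J$ carries the system on $\{0\}$ in which $x_0$ is a uniform sign. Every other node $\sigma$ carries the graft of the systems at its children along a core given by Lemma \ref{flat} with $\varepsilon=1/R$. The tensor $d_\sigma\in\D$ of this core is arbitrary. We denote its kernel by $\phi_\sigma$, its value by $v_\sigma$, and the operator of Lemma \ref{graft} by $\Theta_\sigma$.

The nodes reached from the root through used indices form a finite tree $\mathcal T$, and for the rest of this section we work in $\mathcal T$. Its leaves, from left to right, are identified with the sites of the system at the root. We write $i\in\sigma$ if the leaf $i$ lies below $\sigma$, and $x_i^\sigma$ for the corresponding variable of the system at $\sigma$.

Every node $\tau$ other than the root has a random label $c(\tau)$. It depends only on the samples of the left siblings of $\tau$, and on the core sample and signs introduced at its parent. The system at the root is
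\begin{equation}\label{global}
x_i=\xi_i\,\gamma_{c(i|1)}\otimes\dots\otimes\gamma_{c(i|J)},\qquad a_i=(c(i|1),\dots,c(i|J)),
\end{equation}
where $\xi_i$ is the sign at the leaf $i$. Its tensor is $w=\sum_{|\sigma|<J}w_\sigma$, where $w_\sigma$ consists of the entries $(i,b)$ for which $\sigma$ is the last common ancestor of $i$ and $b$. By Lemma \ref{graft},
\begin{equation}\label{convex}
w_\sigma\in\operatorname{co}\{U\Theta_\sigma d_\sigma:U\in\mathcal U_\sigma\}.
\end{equation}
Here $\mathcal U_\sigma$ is the finite set of products $U_{c_1}\cdots U_{c_{|\sigma|}}$, where $c_h$ ranges over the label set of $\sigma|h$. It depends only on the systems at the nodes of $\Le(\sigma)$. Put
\[
\widetilde w=\sum_{|\sigma|<J}\lambda_{|\sigma|}w_\sigma .
\]
The aim of this section is to prove that $\kappa_R\widetilde w\in\D$.

\begin{lemma}\label{majority}
$\kappa_R\widetilde w$ is the tensor of a system on the leaves of $\mathcal T$.
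\end{lemma}

\begin{proof}
Take independent copies, indexed by $0\le r<R$, of all the random variables. Write $r(h)=\lfloor(h-1)/N\rfloor$ and define
\[
\widetilde a_i=\bigl(c^{r(h)}(i|h)\bigr)_{h=1}^J,\qquad
x_i^r=\xi_i^r\bigotimes_{h=1}^J\gamma_{c^{\min(r,r(h))}(i|h)},\qquad
\widetilde x_i=\operatorname{sign}\sum_{r<R}(-1)^rx_i^r ,
\]
the sign being taken pointwise. Note that $c(\tau)$ can depend on $\xi_i$ only if $i$ lies below a left sibling of $\tau$. Averaging over the signs $\xi_i^r$ therefore gives $\E\widetilde x_i=0$. It also shows that the entries with $i\ge b$ vanish, both for the new system and for $w$.

Let $i<b$ have last common ancestor $\sigma$, and put $j=|\sigma|$ and $r=\lfloor j/N\rfloor$. Then $\widetilde a_b$ does not depend on the signs $\xi_i^{r'}$ with $r'\ne r$. Since $\kappa_R$ is the probability that $R-1$ uniform signs have sum zero, averaging over them gives
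\[
\E[\widetilde x_i\otimes\delta_{\widetilde a_b}]=\kappa_R(-1)^r\,\E[x_i^r\otimes\delta_{\widetilde a_b}].
\]
In \eqref{global}, the objects
\[
c(b|1),\ \dots,\ c(b|j),\quad\bigl(x_i^\sigma,c(b|j+1)\bigr),\quad c(b|j+2),\ \dots,\ c(b|J)
\]
depend on disjoint sets of independent variables. The pair $(x_i^r,\widetilde a_b)$ is formed from them in the same way as $(x_i,a_b)$, except that each object is read from one of the copies. So the two pairs have the same distribution.
\end{proof}

We now construct a kernel. Give the root mass $1$. If the kernel $\phi_\sigma$ has weights $\mu_k$, give the $k$-th sender and the $k$-th receiver of $\sigma$ the mass $\m(\sigma)\mu_k/2$ each. This defines a probability $\m$ on the leaves. The symbols $\E_{i\in\sigma}$ and $L_2(\sigma)$ refer to $\m$ conditioned on $\sigma$.

Suppose that $i$ lies below the $k$-th sender $\tau$ of $\sigma$, and $b$ below its $l$-th receiver, where $k<l$. Let $c=(a,\zeta,\rho)$ be in the label set of that receiver, and let $(\zeta_k,t)$ be the coordinate of $\rho$ with index $k$. Put
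\[
\psi_\sigma(i,b,c)=8\zeta\zeta_k\,\bigl(\phi_\sigma(k,l,a)\oplus0\bigr)\otimes\chi_{\rho|k}\otimes x_i^\tau(t).
\]
For all other $i,b\in\sigma$ put $\psi_\sigma=0$. For $0\le j<J$ define a kernel with weights $\m$ by
\[
\Phi_j\bigl(i,b,(c_1,\dots,c_J)\bigr)=\m(\sigma)^{-1}\gamma_{c_1}\otimes\dots\otimes\gamma_{c_j}\otimes\psi_\sigma(i,b,c_{j+1})
\]
if $i|j=b|j=\sigma$ and each $c_h$ is in the label set of $b|h$. In all other cases $\Phi_j=0$.

For $i,b$ as above and the system \eqref{global}, the number $\langle\Phi_j(i,b,a_b),x_i\rangle$ is $4/\m(\sigma)$ times the corresponding number $\langle\phi_\sigma(k,l,a_l),x_k\rangle$ for the core. So the value of $\Phi_j$ is $\sum_{|\sigma|=j}\m(\sigma)v_\sigma$, which has mean $1$. Since $\Phi_j(w_\sigma)=0$ for $|\sigma|\ne j$, we get
\begin{equation}\label{value}
\Phi_j(\widetilde w)=\lambda_j .
\end{equation}

To estimate norms, fix an admissible family $e$ of unit vectors and choices $\alpha(b)$ as in \eqref{norm}. If $\alpha(b)$ is not a sequence of labels, then $b$ contributes nothing to the left side of \eqref{norm}. So we may assume that each $\alpha(b)=(\alpha_1(b),\dots,\alpha_J(b))$ is a sequence of labels. Write $\gamma_b^j=\gamma_{\alpha_1(b)}\otimes\dots\otimes\gamma_{\alpha_j(b)}$. The operator on $L_2(\m)$ which appears in \eqref{norm} for $\Phi_j$ is
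\[
(V_js)(i)=\E_{b\in\sigma}\bigl[s_b\,\gamma_b^j\otimes\psi_\sigma(i,b,\alpha_{j+1}(b))\otimes e(i,b)\bigr],\qquad\sigma=i|j .
\]
Here and below, terms with $b\le i$ are zero.

\begin{lemma}\label{single}
$\|V_j\|\le3\Gamma$.
\end{lemma}

\begin{proof}
Fix $\sigma$ with $|\sigma|=j$, and let $\tau_k$ denote its senders. For each site $l$ of its core, choose a random leaf $b_l$ below the $l$-th receiver according to $\m$. Write $\alpha_{j+1}(b_l)=(a_l,\zeta^l,\rho^l)$ and $\rho^l=(\zeta_k^l,t_k^l)_{k<l}$, and put
\[
\mathbf s_l=\zeta^ls_{b_l}\gamma_{b_l}^j,\qquad
e'(k,l)=\Bigl(\zeta_k^l\,\chi_{\rho^l|k}\otimes x_i^{\tau_k}(t_k^l)\otimes e(i,b_l)\Bigr)_{i\in\tau_k}.
\]
Thus $e'(k,l)$ is a unit vector in a vector valued $L_2(\tau_k)$. The function $V_js$ vanishes below the receivers, and for $i\in\tau_k$
\begin{equation}\label{rep}
(V_js)(i)=4\,\E\sum_{l>k}\mu_l\,\mathbf s_l\otimes\bigl(\phi_\sigma(k,l,a_l)\oplus0\bigr)\otimes e'(k,l)(i).
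\end{equation}

The family $e'$ is admissible. Indeed, let $k'<k<\min(l,l')$ and $e'(k',l)\ne e'(k',l')$. Then
\begin{equation}\label{alt}
\rho^l|k\ne\rho^{l'}|k,\qquad\text{or}\qquad e(i',b_l)\ne e(i',b_{l'})\text{ for some }i'\in\tau_{k'}.
\end{equation}
In the first case the Walsh factors of $e'(k,l)$ and $e'(k,l')$ are orthogonal. In the second, $e(i,b_l)\perp e(i,b_{l'})$ for all $i\in\tau_k$. By Jensen's inequality and \eqref{norm} for $\phi_\sigma$,
\[
\E_{i\in\sigma}\|(V_js)(i)\|^2\le4\Gamma^2\sum_l\mu_l\,\E s_{b_l}^2\le8\Gamma^2\,\E_{b\in\sigma}s_b^2 .\qedhere
\]
\end{proof}

Of course, Lemma \ref{single} also holds for the subtree below any node. The next lemma is where the signs $\lambda_j$ produce cancellation.

\begin{lemma}\label{cancel}
Let $|\tau|=d$, let $t$ be any sample point of the system at $\tau$, and let $b_0$ be a leaf to the right of $\tau$. For $b\in\tau$ and $d\le j<J$ put
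\[
g_j(b)=\E_{i\in b|j}\Bigl[\Bigl\langle\bigotimes_{h=d+1}^j\gamma_{\alpha_h(b)}\otimes\psi_{b|j}(i,b,\alpha_{j+1}(b)),\ x_i^\tau(t)\Bigr\rangle\langle e(i,b),e(i,b_0)\rangle\Bigr].
\]
Then $\bigl\|\sum_{j\ge d}\lambda_jg_j\bigr\|_{L_2(\tau)}\le38N$.
\end{lemma}

\begin{proof}
All random variables of the system at $\tau$ are evaluated at $t$. With $\sigma=b|j$, put
\begin{align*}
n_j(b)&=\E_{i\in\sigma}\bigl[\langle\psi_\sigma(i,b,\alpha_{j+1}(b)),x_i^\sigma\rangle\langle e(i,b),e(i,b_0)\rangle\bigr],\\
f_j(b)&=\E_{i\in\sigma}\langle\psi_\sigma(i,b,c(b|j+1)),x_i^\sigma\rangle .
\end{align*}
On each $\sigma$, each of these functions is the image of a unit vector under the adjoint of an operator covered by Lemma \ref{single}. Hence $\|n_j\|_2,\|f_j\|_2\le3\Gamma$.

The function $f_j$ is constant below each child of $\sigma$, and its mean on $\sigma$ is $v_\sigma$. So the functions $b\mapsto f_j(b)-v_{b|j}$ are martingale differences. Also $|v_\sigma-1|\le1/R$, and the sum of the $\lambda_j$ over any interval has modulus at most $N$. By Doob's inequality, $f^*=\max_h|\sum_{j=d}^h\lambda_jf_j|$ satisfies
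\[
\|f^*\|_2\le N+J/R+6\Gamma\sqrt J=8N .
\]

Fix $b$. Let $(*_j)$ be the statement that $e(i,b)=e(i,b_0)$ for all $i\in\tau$ lying to the left of $b|j$. Put
\[
\pi_j=\prod_{h=d+1}^j\langle\gamma_{\alpha_h(b)},\gamma_{c(b|h)}\rangle\ \text{ if $(*_j)$ holds},\qquad\pi_j=0\ \text{ otherwise}.
\]
If $(*_j)$ fails, then $g_j(b)=0$ by \eqref{adm}. So $g_j(b)=\pi_jn_j(b)$ in all cases, and $\pi_d=1$.

Call $j$ \emph{good} if $(*_{j+1})$ holds and $\alpha_{j+1}(b)=c(b|j+1)$, and \emph{bad} otherwise. For good $j$ we have $n_j(b)=f_j(b)$ and $\pi_{j+1}=\pi_j$. For bad $j$ we have $|\pi_{j+1}|\le|\pi_j|/2$, by \eqref{gap}. Therefore $\sum_{j\text{ bad}}|\pi_j|\le2$. Moreover, $\pi_j$ is constant on each maximal interval of good indices, and the moduli of these constants have sum at most $2$. It follows that
\[
\Bigl|\sum_j\lambda_jg_j(b)\Bigr|\le4f^*(b)+2\Bigl(\sum_jn_j(b)^2\Bigr)^{1/2}.
\]
The right side has norm at most $32N+6\Gamma\sqrt J=38N$.
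\end{proof}

\begin{lemma}\label{cross}
$\bigl|\bigl\langle V_js,\sum_{h>j}\lambda_hV_hs\bigr\rangle\bigr|\le38\Gamma N\|s\|^2$ for all $j$ and $s$.
\end{lemma}

\begin{proof}
Keep the notation of the proof of Lemma \ref{single}. For $b\in\tau_k$ write $\alpha_{j+1}(b)=(y_b,\eta_b,\rho_b)$. For $k<l$ let $g_{k,l}$ be the sum estimated in Lemma \ref{cancel}, for the node $\tau_k$, the sample point $t_k^l$ and the leaf $b_l$. Define functions on $\tau_k$ by
\[
u_k(b)=s_b\,\gamma_b^j\otimes y_b,\qquad
e''(k,l)(b)=\frac{\zeta_k^l}{38N}\,\one_{\{\rho_b=\rho^l|k\}}\,g_{k,l}(b).
\]
Then $e''(k,l)$ lies in the unit ball of $L_2(\tau_k)$.

We claim that $e''$ is admissible. If $k'<k<\min(l,l')$ and $e''(k',l)\ne e''(k',l')$, then \eqref{alt} holds again. In its first case, $e''(k,l)$ and $e''(k,l')$ have disjoint supports. In the second, take any $b\in\tau_k$. The vector $e(i',b)$ differs from one of $e(i',b_l)$ and $e(i',b_{l'})$. By \eqref{adm}, one of $g_{k,l}(b)$ and $g_{k,l'}(b)$ is zero. So the supports are again disjoint, which proves the claim.

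For $i\in\tau_k$ and $h>j$, only leaves $b\in\tau_k$ contribute to $(V_hs)(i)$. Also
\[
\bigl\langle(\phi_\sigma(k,l,a_l)\oplus0)\otimes\chi_{\rho^l|k},\ \gamma_{\alpha_{j+1}(b)}\bigr\rangle=\tfrac12\langle\phi_\sigma(k,l,a_l),y_b\rangle\one_{\{\rho_b=\rho^l|k\}} .
\]
Expanding the inner product by means of \eqref{rep}, we obtain
\begin{multline*}
\E_{i\in\sigma}\Bigl\langle(V_js)(i),\sum_{h>j}\lambda_h(V_hs)(i)\Bigr\rangle\\
=38N\,\E\sum_k\mu_k\Bigl\langle\sum_{l>k}\mu_l\,\mathbf s_l\otimes\phi_\sigma(k,l,a_l)\otimes e''(k,l),\ u_k\Bigr\rangle .
\end{multline*}
By \eqref{norm} for $\phi_\sigma$, the modulus of this is at most
\[
38\Gamma N\Bigl(\sum_l\mu_l\,\E s_{b_l}^2\Bigr)^{1/2}\Bigl(\sum_k\mu_k\,\E_{b\in\tau_k}s_b^2\Bigr)^{1/2}\le38\Gamma N\,\E_{b\in\sigma}s_b^2 .
\]
Multiply by $\m(\sigma)$ and sum over $|\sigma|=j$.
\end{proof}

\begin{proposition}\label{closed}
For every tree of systems, $\|\sum_\sigma w_\sigma\|\le1$ and $\kappa_R\widetilde w\in\D$.
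\end{proposition}

\begin{proof}
The first sum is the tensor of a system, and so is $\kappa_R\widetilde w$ by Lemma \ref{majority}. Let $\Phi=(\kappa_RJ)^{-1}\sum_j\lambda_j\Phi_j$. By \eqref{value}, $\Phi(\kappa_R\widetilde w)=1$. By Lemmas \ref{single} and \ref{cross},
\[
\Bigl\|\sum_j\lambda_jV_j\Bigr\|^2\le9\Gamma^2J+76\Gamma NJ\le85\Gamma NJ .
\]
Hence $\|\Phi\|^2\le85\Gamma/(\kappa_R^2R)\le170\Gamma=\Lambda^2$.
\end{proof}

\section{On the operators from $W$ into $C(K)\pt C(L)$}

Call a collection of isomorphism types of separable Banach spaces a \emph{null class} if it is closed under subspaces and finite direct sums, and every operator $T$ from $W$ into one of its members satisfies $\inf_{d\in\D}\|Td\|=0$. By Lemma \ref{weak}, the finite dimensional spaces form a null class. By Zorn's lemma it is contained in a maximal null class $\fC$, which we fix. In view of \eqref{below}, $W$ embeds in no member of $\fC$.

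We shall build trees of systems by recursion over all sequences of length at most $J$. A node is treated after its descendants and after all nodes to its left; this is a well-ordering. When we reach $\sigma$, the operator $\Theta_\sigma$ and the finite set $\mathcal U_\sigma$ are already known. This gives the following principle.

\begin{itemize}
\item[(S)] Given finitely many operators $T'$ from $W$ into members of $\fC$, which may depend on everything constructed so far, we can choose $d_\sigma\in\D$ so that all the norms $\|T'U\Theta_\sigma d_\sigma\|$, $U\in\mathcal U_\sigma$, are as small as we wish.
\end{itemize}

Once $R$ is given, we fix numbers $\varepsilon_\sigma>0$ whose sum over all nodes is at most $1/J$.

\begin{lemma}\label{sums}
If $Y_1,Y_2,\ldots\in\fC$, then $(\sum Y_p)_{c_0}\in\fC$.
\end{lemma}

\begin{proof}
The subspaces of such $c_0$-sums form a class which contains $\fC$ and is closed under finite direct sums. By maximality, it suffices to show that $\inf_\D\|Td\|=0$ for every operator $T=(T_p):W\to(\sum Y_p)_{c_0}$.

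Fix $R$. Along with the tree we choose finite sets $A_\sigma$ of positive integers, empty when $|\sigma|=J$. Let $p(\sigma)$ be the largest element of $\{0\}\cup\bigcup_{\tau\in\Le(\sigma)}A_\tau$. By (S), choose $d_\sigma$ so that
\[
\|T_pU\Theta_\sigma d_\sigma\|<\varepsilon_\sigma\qquad(U\in\mathcal U_\sigma)
\]
for $p\le p(\sigma)$. Then choose a finite set $A_\sigma\subset(p(\sigma),\infty)$ which contains $A_\tau$ for each used child $\tau$, and outside which this inequality holds. This is possible since $p(\tau)\ge p(\sigma)$. Incomparable nodes of $\mathcal T$ have disjoint sets $A_\sigma$.

Fix $p$. All $\sigma\in\mathcal T$ with $p\in A_\sigma$ are ancestors of a single leaf $b$. By \eqref{convex}, the other nodes satisfy $\|T_pw_\sigma\|\le\varepsilon_\sigma$. Divide the leaves into sets $I_0,\dots,I_{R-1}$, putting $i$ into $I_r$ for the largest $r<R$ such that $i\in b|rN$. Apply Lemma \ref{shell} to the corresponding blocks of $w$. The resulting vector $w'$ has norm at most $\ell(R)$ and has the form $\sum\pm w_\sigma$. Its signs at the ancestors $\sigma$ of $b$ are $\lambda_{|\sigma|}$. Hence
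\[
\|T_p\widetilde w\|\le\|T_pw'\|+2\le\|T\|\ell(R)+2 .
\]
By Proposition \ref{closed}, $\inf_\D\|Td\|\le R^{-1/2}(\|T\|\ell(R)+2)$. Let $R\to\infty$.
\end{proof}

The \emph{rank} of a countable compact space $K$ is the ordinal $\alpha$ for which the derived set $K^{(\alpha)}$ is finite and nonempty. If $\alpha>0$, then $K^\circ=K\setminus K^{(\alpha)}$ is the union of an increasing sequence of compact open sets $K_p$ of smaller rank. The subspace $C_0(K^\circ)$ has finite codimension in $C(K)$. It is a $c_0$-sum of spaces of continuous functions on compact spaces of smaller rank. So Lemma \ref{sums} and induction give
\begin{equation}\label{CM}
C(M)\in\fC\qquad\text{for every countable compact }M .
\end{equation}

Given probabilities $\theta$ on $K$ and $\theta'$ on $L$, we regard $z\in C(K)\otimes C(L)$ as an integral operator $L_2(\theta')\to L_2(\theta)$, with trace norm $\|z\|_1$. Its operator norm is at most its supremum norm $\|z\|_\infty$, and $\|z\|_1\le\|z\|_\pi$. Grothendieck's theorem \cite{P} says that every bilinear form $\beta$ of norm one on $C(K)\times C(L)$ satisfies $|\beta(f,g)|\le K_G\|f\|_{L_2(\theta)}\|g\|_{L_2(\theta')}$ for some $\theta,\theta'$. Thus for each $z$ there are $\theta,\theta'$ with
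\begin{equation}\label{GT}
\|z\|_\pi\le K_G\|z\|_1 .
\end{equation}

\begin{proposition}\label{target}
$C(K)\pt C(L)\in\fC$ for all countable compact $K$ and $L$.
\end{proposition}

\begin{proof}
We use induction on the pair of ranks, ordered lexicographically. If one rank is $0$, apply \eqref{CM}. Now fix a pair of positive ranks. Consider the subspaces of the spaces $Y\oplus(C(K)\pt C(L))$, where $Y\in\fC$ and $K,L$ have these ranks. They form a class containing $\fC$. By taking disjoint unions of compact spaces, we see that it is closed under finite direct sums. It is enough to prove that it is a null class.

Let $Z$ be the closure of $C_0(K^\circ)\otimes C_0(L^\circ)$ in $C(K)\pt C(L)$. By \eqref{CM}, $Z$ has a complement belonging to $\fC$, which we absorb into $Y$. So let $T=(T_0,T_1):W\to Y\oplus_1Z$ be an operator, and fix $R$.

\smallskip
\emph{Step 1: choice of the tree.}
Along with the tree we choose finite dimensional subalgebras $E_\sigma\subset C_0(K^\circ)$ and $F_\sigma\subset C_0(L^\circ)$, equal to zero when $|\sigma|=J$. Each is spanned by the indicators of finitely many disjoint compact open sets, its \emph{atoms}.

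Suppose that we have reached $\sigma$, with $|\sigma|<J$. Put
\[
D_\sigma=\sum_{\tau\in\Le(\sigma)}(\dim E_\tau+\dim F_\tau).
\]
Let $p(\sigma)$ be the least $p>|\Le(\sigma)|$ such that $E_\tau$ is supported in $K_p$ and $F_\tau$ in $L_p$ for all $\tau\in\Le(\sigma)$. Neither $D_\sigma$ nor $p(\sigma)$ decreases on passing to a child. For $z\in Z$ let $z'$ be the product of $z$ with the indicator of $(K\setminus K_{p(\sigma)})\times(L\setminus L_{p(\sigma)})$. Then $z\mapsto z-z'$ takes values in a space which embeds in
\[
\bigl(C(K_{p(\sigma)})\pt C(L)\bigr)\oplus\bigl(C(K)\pt C(L_{p(\sigma)})\bigr),
\]
and this belongs to $\fC$ by the inductive hypothesis.

For a child $\tau$ of $\sigma$, let $A_1,\dots,A_u$ and $B_1,\dots,B_v$ be the atoms of $E_\tau$ and $F_\tau$. Define a contraction
\[
H_\tau:Z\to C\Bigl(\prod_kA_k\times\prod_lB_l;\ \ell_\infty^u\pt\ell_\infty^v\Bigr),\qquad(H_\tau z)(s,t)=\bigl(z(s_k,t_l)\bigr)_{k,l},
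\]
with $H_\tau=0$ if $uv=0$. As $\tau$ runs through the children, $p(\tau)\to\infty$, so $\|H_\tau z\|\to0$. By \eqref{CM} and Lemma \ref{sums}, the seminorm $q_\sigma(z)=\sup_\tau\|H_\tau z\|$ is therefore given by an operator into a member of $\fC$. So is $\|z\|_\infty$, by \eqref{CM}.

By (S) we can choose $d_\sigma$ so that, for every $U\in\mathcal U_\sigma$ and $z=T_1U\Theta_\sigma d_\sigma$,
\[
\|T_0U\Theta_\sigma d_\sigma\|+\|z-z'\|+D_\sigma\|z'\|_\infty+q_\sigma(z')<\varepsilon_\sigma .
\]
Choose $E_\sigma$ and $F_\sigma$ vanishing on $K_{p(\sigma)}$ and $L_{p(\sigma)}$ respectively, and containing the algebras of the used children. Take them so large that each of these finitely many $z'$ can be replaced by a member of $E_\sigma\otimes F_\sigma$ without spoiling the inequality. This completes the recursion.

By \eqref{convex}, for $\sigma\in\mathcal T$ with $|\sigma|<J$ there is $z_\sigma\in E_\sigma\otimes F_\sigma$ such that
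\begin{equation}\label{small}
\|Tw_\sigma-(0,z_\sigma)\|+D_\sigma\|z_\sigma\|_\infty+q_\sigma(z_\sigma)\le\varepsilon_\sigma .
\end{equation}
In $\mathcal T$ the algebras decrease along branches, and those of incomparable nodes have disjoint supports. From now on sums run over $\mathcal T$. Put
\[
z=\sum_\sigma z_\sigma,\qquad\widetilde z=\sum_\sigma\lambda_{|\sigma|}z_\sigma,\qquad z^{(j)}=\sum_{|\sigma|\ge j}z_\sigma .
\]
Choose $\theta,\theta'$ so that \eqref{GT} holds for $\widetilde z$. By Proposition \ref{closed}, $\|z\|_1\le\|T\|+1$.

\smallskip
\emph{Step 2: the tails $z^{(j)}$ are almost corners of $z$.}
Regard $E_\tau$ and $F_\tau$ as subspaces of $L_2(\theta)$ and $L_2(\theta')$, with orthogonal projections $\Pi_\tau$ and $\Pi_\tau'$. Let $P_\tau$ and $Q_\tau$ be the orthogonal projections onto
\[
\{f\in E_\tau:f\perp zF_{\tau'}\text{ for all }\tau'\in\Le(\tau)\},\qquad
\{g\in F_\tau:g\perp z^*E_{\tau'}\text{ for all }\tau'\in\Le(\tau)\}.
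\]
Then $\Pi_\tau-P_\tau$ and $\Pi'_\tau-Q_\tau$ have rank at most $D_\tau$. The projections $P_j=\sum_{|\tau|=j}P_\tau$ and $Q_j=\sum_{|\tau|=j}Q_\tau$ decrease with $j$ and vanish for $j=J$. We claim that
\begin{equation}\label{corner}
\|z^{(j)}-P_jzQ_j\|_1\le2/J\qquad(0\le j\le J).
\end{equation}

Let $|\tau|=|\tau'|=j$, with $\tau'$ to the left of $\tau$. Then $\tau'$ equals or descends from a member of $\Le(\tau)$. Hence $P_\tau zQ_{\tau'}=0$ and $P_{\tau'}zQ_\tau=0$. It follows that
\[
P_jzQ_j=\sum_\sigma\sum_{|\tau|=j}P_\tau z_\sigma Q_\tau .
\]

If $|\sigma|\ge j$, only $\tau=\sigma|j$ contributes to the inner sum. Since $z_\sigma=\Pi_\tau z_\sigma\Pi'_\tau$ and $D_\tau\le D_\sigma$,
\[
\|z_\sigma-P_\tau z_\sigma Q_\tau\|_1\le2D_\tau\|z_\sigma\|_\infty\le2\varepsilon_\sigma .
\]

If $|\sigma|<j$, only descendants of $\sigma$ contribute. Passing to a block diagonal part does not increase the trace norm. So the inner sum has trace norm at most $\sum_\tau\|\Pi_\tau z_\sigma\Pi'_\tau\|_1$, where $\tau$ now runs over the used children of $\sigma$. The kernel of $\Pi_\tau z_\sigma\Pi'_\tau$ is obtained by averaging $z_\sigma$ over each product $A_k\times B_l$ of atoms. It is therefore an average of the functions $\sum_{k,l}z_\sigma(s_k,t_l)\one_{A_k}\otimes\one_{B_l}$, with $s_k\in A_k$ and $t_l\in B_l$. Consequently
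\[
\|\Pi_\tau z_\sigma\Pi'_\tau\|_1\le\theta\Bigl(\bigcup_kA_k\Bigr)^{1/2}\theta'\Bigl(\bigcup_lB_l\Bigr)^{1/2}q_\sigma(z_\sigma).
\]
Different children have disjoint supports. By the Cauchy--Schwarz inequality, the sum over $\tau$ is at most $q_\sigma(z_\sigma)\le\varepsilon_\sigma$. Summing over $\sigma$ proves \eqref{corner}.

\smallskip
\emph{Step 3: conclusion.}
We have $\widetilde z=\sum_{r<R}(-1)^r(z^{(rN)}-z^{((r+1)N)})$. Put
\[
z_{pq}=(P_{pN}-P_{(p+1)N})\,z\,(Q_{qN}-Q_{(q+1)N})\qquad(0\le p,q<R).
\]
By \eqref{corner}, $\widetilde z$ differs from $\sum(-1)^{\min(p,q)}z_{pq}$ by at most $4R/J\le1$ in trace norm. Lemma \ref{shell} gives $\|\widetilde z\|_1\le1+\ell(R)\|z\|_1$. By \eqref{GT}, \eqref{small} and Proposition \ref{closed},
\[
\inf_{d\in\D}\|Td\|\le\kappa_R\|T\widetilde w\|\le R^{-1/2}\Bigl(1+K_G+K_G\,\ell(R)(\|T\|+1)\Bigr).
\]
The right side tends to zero as $R\to\infty$.
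\end{proof}

We need one more standard fact. If $E_k\subset X_k$ and each $E_k$ is isomorphic to a $C(M)$ space, then $E_1\pt\cdots\pt E_n$ embeds canonically in $X_1\pt\cdots\pt X_n$. Indeed, $E_k^{**}$ is injective, so the inclusion $E_k\to E_k^{**}$ extends to $X_k$. Since bounded multilinear forms extend to the biduals, every such form on $\prod E_k$ extends to $\prod X_k$.

\begin{proof}[Proof of Theorem \ref{mainW}]
Suppose that $W$ embeds in $C(K)\pt C(L)$. Since $W$ is separable, the fact above shows that it embeds in $A\pt B$ for some separable closed unital subalgebras $A\subset C(K)$ and $B\subset C(L)$. We have $A=C(K')$ and $B=C(L')$, where $K'$ and $L'$ are metrizable continuous images of scattered compact spaces. Hence $K'$ and $L'$ are countable \cite{PS}. This contradicts Proposition \ref{target} and \eqref{below}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
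If $K$, say, is not scattered, then it maps continuously onto $[0,1]$ \cite{PS}. So $C(K)$, and hence $C(K)\pt C(L)$, contains every separable Banach space.

Now let $K$ and $L$ be scattered, and suppose that $X_1\pt X_2\pt X_3$ embeds in $C(K)\pt C(L)$. Every infinite dimensional closed subspace of $C(K)\pt C(L)$ contains a copy of $c_0$. This is due to Galego and Samuel \cite{GS} for countable spaces and to Causey \cite[Theorem 1.1]{C} in general. Thus each $X_k$ contains $c_0$. By the fact above and Lemma \ref{inV}, $X_1\pt X_2\pt X_3$ contains $W$. This contradicts Theorem \ref{mainW}.
\end{proof}

\end{document}
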